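# Fibres, dimension operators and standard solutions in 2-C\*-categories with arbitrary centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Zito's fibre theorem for 2-C\*-categories with conjugates without his balanced decomposition assumption. We then attach to every 1-arrow a dimension operator on a Hilbert space of half-densities. This operator is additive and multiplicative, always has a Perron–Frobenius vector, and its squared norm is the minimal index. This extends the theorem of Giorgetti and Longo from finite-dimensional centres to arbitrary ones. We also settle Zito's two open questions. Balanced decompositions and standard solutions can both fail to exist, but both always exist in the W\*-case. Under Zito's assumption we give a necessary and sufficient condition for standard solutions to exist.

## 1. Introduction

Throughout, $\mathcal C$ is a strict 2-C\*-category with conjugates, finite direct sums and subobjects, as in [Z]. We write $\sigma\rho$ for $\sigma\otimes\rho$. The *centre* of an object $A$ is $Z_A=\operatorname{End}(\iota_A)=C(\Omega_A)$. Nothing is assumed about the compact Hausdorff space $\Omega_A$.

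For a 1-arrow $\rho:A\to B$ put $X=\Omega_A$ and $Y=\Omega_B$. A *solution* for $\rho$ is a pair $R\in\operatorname{Hom}(\iota_A,\bar\rho\rho)$, $\bar R\in\operatorname{Hom}(\iota_B,\rho\bar\rho)$ with
$$(\bar R^*\otimes1_\rho)(1_\rho\otimes R)=1_\rho,\qquad (R^*\otimes1_{\bar\rho})(1_{\bar\rho}\otimes\bar R)=1_{\bar\rho}.$$
It defines positive maps on $\operatorname{End}(\rho)$,
$$\varphi(T)=R^*(1\otimes T)R\in C(X),\qquad \psi(T)=\bar R^*(T\otimes1)\bar R\in C(Y).$$
Let $d(\rho)$ be the infimum of $\|R\|\|\bar R\|$ over all solutions. The number $d(\rho)^2$ is the *minimal index*, and a solution attaining the infimum is *minimal*.

Following [Z], $\rho$ is (centrally) *balanced* if $Z_B\otimes1_\rho=1_\rho\otimes Z_A$. A solution for a balanced $\rho$ is *standard* if $1_\rho\otimes\varphi(T)=\psi(T)\otimes1_\rho$ for all $T$. Direct sums of such solutions are also called standard. (In [GL] the word refers instead to weighted sums, which are minimal.) Put
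$$J=\{2\cos(\pi/n):n\ge3\}\cup[2,\infty).$$

### Previously known results

* Longo and Roberts [LR] developed the theory for simple units, where standard solutions exist and are minimal.
* Zito [Z] showed that 2-arrows are sections of bundles with finite-dimensional fibres. He constructed fibre 2-categories under the assumption that every 1-arrow is a direct sum of balanced ones. Under that assumption he obtained standard solutions when $\operatorname{End}(\rho)$ is locally trivial. He asked whether the assumption always holds, and whether standard solutions always exist. Vasselli [V] treated the symmetric case.
* Giorgetti and Longo [GL], building on work of Havet and Teruya, treated **finite-dimensional centres**. There $d(\rho)$ is the norm of an additive and multiplicative dimension matrix (see also [BDH]), minimality is a sphericality condition, and the minimal index is quantized.
* For inclusions of von Neumann algebras, Jolissaint [J] proved that minimal expectations exist. Fidaleo and Isola [FI] studied atomic centres and showed that minimal expectations need not be unique.

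The extension to infinite-dimensional centres is proposed in [GL]. Giorgetti [G, Problems 4.2 and 4.3] asks for a categorical theory in that setting, and for a substitute for the dimension matrix when the centres are diffuse. The absence of a general theory of standard solutions is also noted in [GY].

### Results

**Theorem A.** There is a 2-C\*-category $\mathcal F$ with simple units, conjugates, direct sums and subobjects, whose objects are the points of $\bigsqcup_A\Omega_A$. For each $(y,x)\in\Omega_B\times\Omega_A$ there is a full \*-functor $\mathcal C(A,B)\to\mathcal F(x,y)$, written $\rho\mapsto\rho_{y,x}$, $T\mapsto T_{y,x}$. These have the following properties.

1. The set $\Gamma_\rho=\{(y,x):\rho_{y,x}\ne0\}$ is closed. Its projections $s:\Gamma_\rho\to X$ and $t:\Gamma_\rho\to Y$ are open, and their fibres have at most $d(\rho)^2$ points.
2. $\|T\|=\sup_{y,x}\|T_{y,x}\|$. Zito's fibre $\operatorname{Hom}(\rho,\rho')_x$ is $\bigoplus_y\operatorname{Hom}(\rho_{y,x},\rho'_{y,x})$.
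3. $\bar\rho_{x,y}$ is conjugate to $\rho_{y,x}$, and
$$(\sigma\rho)_{z,x}=\bigoplus_y\sigma_{z,y}\rho_{y,x},\qquad (S\otimes T)_{z,x}=\bigoplus_yS_{z,y}\otimes T_{y,x}.$$
4. $\rho$ is balanced if and only if $s$ and $t$ are injective.

Define the *dimension kernel* by $\Delta_\rho(y,x)=d(\rho_{y,x})$. Let $\mathcal H(X)\supset\ell^2(X)$ be the Hilbert space of half-densities $f\sqrt\mu$ on $X$, recalled in Section 4.

**Theorem B.** The kernel $\Delta_\rho$ defines a bounded operator $D_\rho:\mathcal H(X)\to\mathcal H(Y)$, which acts on $\ell^2(X)$ by the matrix $\Delta_\rho$. For $\rho\neq0$ the following hold.

1. $D_\iota=1$, $\;D_{\rho\oplus\rho'}=D_\rho+D_{\rho'}$, $\;D_{\sigma\rho}=D_\sigma D_\rho$ and $D_{\bar\rho}=D_\rho^*$.
2. $d(\rho)=\|D_\rho\|$. In particular $d(\bar\rho\rho)=d(\rho)^2$. There is always a *Perron–Frobenius pair*, that is, probability measures $\mu$ on $X$ and $\nu$ on $Y$ with
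$$D_\rho\sqrt\mu=d(\rho)\sqrt\nu,\qquad D_\rho^*\sqrt\nu=d(\rho)\sqrt\mu.$$
3. A solution with $\|R\|=\|\bar R\|$ is minimal if and only if there are probability measures with $\mu\circ\varphi=\nu\circ\psi$ and $\mu(\varphi(1))=\|R\|^2$. The pairs with this property are then exactly the Perron–Frobenius pairs, and $\mu\circ\varphi$ is a trace.
4. Let $b(n)$ be the largest size of a ball of radius $n$ in the bipartite graph with vertex set $X\sqcup Y$ and edge set $\Gamma_\rho$. If $b(n)^{1/n}\to1$, then $d(\rho)=\|\Delta_\rho\|_{\ell^2\to\ell^2}$.
5. $d(\rho)\in J$.

Call $\alpha\in\mathcal F$ *amenable* if $\limsup_n\big(\dim\operatorname{End}((\bar\alpha\alpha)^n)\big)^{1/4n}=d(\alpha)$. This is the usual Kesten-type condition [P]. It holds when $\alpha$ has finite depth.

**Theorem C.**

1. A direct sum $\rho$ of balanced 1-arrows has a standard solution if and only if $x\mapsto\sum_y\Delta_\rho(y,x)$ is continuous.
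2. A balanced 1-arrow with amenable fibres has a standard solution.
3. Every nonzero balanced 1-arrow has a minimal solution, and $d(\rho)=\max\Delta_\rho$.

**Theorem D.** Suppose $\mathcal C$ is a 2-W\*-category, meaning that each $\mathcal C(A,B)$ is a W\*-category and $\otimes$ is separately normal. Then every 1-arrow is a finite direct sum of balanced ones, has a standard solution, and has a minimal solution. Moreover, $D_\rho$ restricts to an operator $L^2(Z_A)\to L^2(Z_B)$ of norm $d(\rho)$.

The existence of minimal solutions in Theorem D is the categorical form of Jolissaint's theorem.

Section 8 gives four counterexamples in the C\*-case. Balanced decompositions, standard solutions and minimal solutions can each fail to exist, and $d(\rho)$ can exceed $\|\Delta_\rho\|_{\ell^2\to\ell^2}$.

Several ideas are borrowed. We use the W\*-envelope of [GLR] and Kakutani's half-densities [Ka]. The link between finite index and branched coverings is due to Pavlov and Troitsky [PT]. Lemma 5.1 is modelled on Alberti's formula for the transition probability [A]. The iteration in Proposition 6.1 follows the pattern of Michael's selection theorem [M].

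## 2. Preliminaries

We have $\varphi(T\otimes f)=\varphi(T)f$ and $\psi(g\otimes T)=g\psi(T)$. For $T\ge0$ the Pimsner–Popa inequalities hold ([LR], [Z, §1]):
$$T\le\|\bar R\|^2\,1_\rho\otimes\varphi(T),\qquad T\le\|R\|^2\,\psi(T)\otimes1_\rho.\tag{2.1}$$
In particular $\varphi$ and $\psi$ are faithful.

The conjugate $\bar\rho$ is unique up to unitary equivalence. Every other solution has the form $((1\otimes a)R,\,(a^{*-1}\otimes1)\bar R)$ with $a\in\operatorname{End}(\rho)$ invertible. Its maps are $\varphi(a^*\cdot a)$ and $\psi(a^{-1}\cdot a^{*-1})$. Let $\mathcal P$ be the set of positive invertible elements of $\operatorname{End}(\rho)$. Then
$$d(\rho)^2=\inf_{h\in\mathcal P}\|\varphi(h)\|\,\|\psi(h^{-1})\|.\tag{2.2}$$

Conjugates pass to subobjects. Indeed, the transpose of a projection in $\operatorname{End}(\rho)$ is an idempotent in $\operatorname{End}(\bar\rho)$, and its range projection gives the conjugate subobject.

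For **simple units** we use the following facts from [LR].

* The spaces of 2-arrows are finite-dimensional.
* $d$ is additive, multiplicative and invariant under conjugation. Also $d(\alpha)\in J$ for $\alpha\ne0$, and $\dim\operatorname{End}(\alpha)\le d(\alpha)^2$.
* Standard solutions exist and are characterized by $\varphi=\psi$. This functional is a faithful trace $\operatorname{Tr}$, independent of the standard solution, with $\operatorname{Tr}(1)=d(\alpha)$.

An arbitrary solution for $\alpha\neq 0$ therefore has $\varphi=\operatorname{Tr}(k\,\cdot)$ and $\psi=\operatorname{Tr}(k^{-1}\cdot)$, with $k$ positive and invertible. For numbers $u,v>0$ and positive invertible $h$,
$$u\varphi(h)+v\psi(h^{-1})\ge2\sqrt{uv}\,d(\alpha),\quad\text{with equality iff }h=\sqrt{v/u}\;k^{-1}.\tag{2.3}$$
This holds because the left side equals $\sqrt{uv}\operatorname{Tr}(m+m^{-1})$ for $m=\sqrt{u/v}\,k^{1/2}hk^{1/2}$.

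From now on $\rho\ne0$, and a solution is fixed. We drop the subscript from $\Gamma_\rho$, $\Delta_\rho$ and $D_\rho$ when no confusion can arise.

## 3. The fibres: proof of Theorem A

Replace each $\mathcal C(A,B)$ by its W\*-envelope, which has the same objects and the bidual morphism spaces [GLR]. The functors $1_\sigma\otimes-$ and $-\otimes1_\rho$ extend to normal \*-functors. The identity $(S\otimes1)(1\otimes T)=(1\otimes T)(S\otimes1)$ extends by weak\* continuity, one variable at a time. So do the associativity and unit laws. We obtain a 2-C\*-category $\mathcal C^{**}\supset\mathcal C$ with separately normal tensor product. The maps $\varphi,\psi$ and the inequalities (2.1) extend to it.

Let $e_x\in C(X)^{**}$ be the minimal projection supporting $\delta_x$. For $\gamma=(y,x)$ put
$$T_\gamma=e_y\otimes T\otimes e_x.$$

**Lemma 3.1.** The algebra $E_x=\operatorname{End}(\rho)^{**}(1_\rho\otimes e_x)$ is finite-dimensional, and
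$$1_\rho\otimes e_x=\sum_y(1_\rho)_{y,x},\tag{3.1}$$
with at most $d(\rho)^2$ nonzero terms. The same holds with $X$ and $Y$ exchanged.

*Proof.* The projection $1_\rho\otimes e_x$ is central. If $q\in E_x$ is a nonzero projection, then $\varphi(q)$ is a scalar multiple of $e_x$. By (2.1),
$$\varphi(q)\ge\|\bar R\|^{-2}e_x.\tag{3.2}$$
Hence $E_x$ contains at most $\|R\|^2\|\bar R\|^2$ mutually orthogonal nonzero projections. Being a von Neumann algebra, it is finite-dimensional. Since the solution is arbitrary, the bound improves to $d(\rho)^2$.

The unital homomorphism $g\mapsto g\otimes1_\rho\otimes e_x$ from $C(Y)$ into $E_x$ therefore has the form $\sum_ig(y_i)q_i$, with distinct points $y_i$ and orthogonal projections $q_i$. Its normal extension sends $e_{y_i}$ to $q_i$ and every other $e_y$ to $0$. This gives (3.1). ∎

**The category $\mathcal F$.** A 1-arrow $x\to y$ is a pair $(\rho,p)$, where $p\le(1_\rho)_{y,x}$ is a projection in $\operatorname{End}(\rho)^{**}$. The 2-arrows $(\rho,p)\to(\rho',p')$ are the elements of $p'\operatorname{Hom}(\rho,\rho')^{**}p$. Put $(\sigma,q)(\rho,p)=(\sigma\rho,q\otimes p)$. The unit at $x$ is $(\iota_A,e_x)$, and it is simple. This is a strict 2-C\*-category with direct sums and subobjects. Set $\rho_\gamma=(\rho,(1_\rho)_\gamma)$.

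By (3.1), $(S\otimes T)_{z,x}=\sum_yS_{z,y}\otimes T_{y,x}$. For identity arrows this is a sum of orthogonal projections, which gives the two formulas in A(3). The arrows
$$R^\gamma=(1_{\bar\rho}\otimes e_y\otimes1_\rho)Re_x,\qquad \bar R^\gamma=(1_\rho\otimes e_x\otimes1_{\bar\rho})\bar Re_y$$
solve the conjugate equations for $\rho_{y,x}$ and $\bar\rho_{x,y}$. Indeed, by the interchange law, their zigzags are the original zigzags tensored with $e_y$ and $e_x$ on the two sides. This proves A(3). Passing to subobjects, $\mathcal F$ has conjugates.

Let $\varphi_\gamma,\psi_\gamma$ be the functionals of this fibre solution, and abbreviate $\varphi_\gamma(T_\gamma)$ to $\varphi_\gamma(T)$. Since $\varphi(T_\gamma)=\varphi_\gamma(T)e_x$, (3.1) and its mirror image give
$$\varphi(T)(x)=\sum_y\varphi_{y,x}(T),\qquad \psi(T)(y)=\sum_x\psi_{y,x}(T).\tag{3.3}$$

**Fullness and A(2).** By Lemma 3.1 for $\rho\oplus\rho'$, the space $\operatorname{Hom}(\rho,\rho')^{**}(1_\rho\otimes e_x)$ is finite-dimensional and equals $\bigoplus_y\operatorname{Hom}(\rho_{y,x},\rho'_{y,x})$. The image of $\operatorname{Hom}(\rho,\rho')$ in it is weak\* dense, hence is everything. By (3.3) the kernel is $\{T:\varphi(T^*T)(x)=0\}$, which is the null space defining Zito's fibre. Also by (3.3), the homomorphism $\operatorname{End}(\rho)\to\prod_\gamma\operatorname{End}(\rho_\gamma)$ is injective, hence isometric. Apply this to $T^*T$ to get the norm formula.

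**Lemma 3.2.** For $T\in\operatorname{End}(\rho)_+$, the functions $\varphi_\gamma(T)$ and $\psi_\gamma(T)$ are bounded and upper semicontinuous on $Y\times X$. So is $\Delta$.

*Proof.* Boundedness follows from (3.3). Fix $(y,x)$. Choose $g\in C(Y)_+$ equal to $1$ near $y$ and vanishing at the finitely many $y'\ne y$ with $(y',x)\in\Gamma$. By (3.3),
$$\varphi_{y',x'}(T)\le\varphi(g\otimes T)(x')$$
for $y'$ near $y$ and all $x'$, with equality at $(y,x)$. The right side is continuous, so the left side is upper semicontinuous at $(y,x)$. The proof for $\psi$ is the same.

Positive invertible elements lift through surjective unital \*-homomorphisms. So (2.3) gives $2\Delta(\gamma)=\inf_{h\in\mathcal P}\big(\varphi_\gamma(h)+\psi_\gamma(h^{-1})\big)$, which is bounded and upper semicontinuous. ∎

**A(1).** By (3.2), $\Gamma=\{\gamma:\varphi_\gamma(1)\ge\|\bar R\|^{-2}\}$, which is closed. For $g\in C(Y)_+$ and $U\subset X$ open,
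$$s\big(\Gamma\cap(\{g>0\}\times U)\big)=U\cap\{\varphi(g\otimes1_\rho)>0\}.$$
Hence $s$ is open, and likewise $t$. The bound on their fibres is in Lemma 3.1.

**A(4).** The two centres give a homomorphism from $C(Y\times X)$ into the centre of $\operatorname{End}(\rho)$, with $(FT)_\gamma=F(\gamma)T_\gamma$. By A(2) its image is $C(\Gamma)$. The subalgebras $s^*C(X)$ and $t^*C(Y)$ together generate $C(\Gamma)$. So they coincide exactly when both equal $C(\Gamma)$, that is, when $s$ and $t$ are injective. This completes the proof of Theorem A. ∎

The inclusion $C(\Gamma)\subset\operatorname{End}(\rho)$ lets us glue. Let $(f_i)$ be a finite partition of unity on $\Gamma$, let $h_i\in\mathcal P$, and put $h=\sum f_ih_i$. Then $h\in\mathcal P$, and operator convexity of inversion gives
$$\varphi_\gamma(h)=\sum_if_i(\gamma)\varphi_\gamma(h_i),\qquad \psi_\gamma(h^{-1})\le\sum_if_i(\gamma)\psi_\gamma(h_i^{-1}).\tag{3.4}$$

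**Lemma 3.3.** Let $a,b\in C(\Gamma)$ be strictly positive with $ab>\Delta^2$ everywhere. Then there is $h\in\mathcal P$ with $\varphi_\gamma(h)<a(\gamma)$ and $\psi_\gamma(h^{-1})<b(\gamma)$ for all $\gamma\in\Gamma$.

*Proof.* At a given $\gamma$, write $\varphi_\gamma=\operatorname{Tr}(k_\gamma\,\cdot)$. The element $\sqrt{a(\gamma)/b(\gamma)}\,k_\gamma^{-1}$ satisfies both inequalities at $\gamma$. Lift it to $\mathcal P$. By Lemma 3.2 the inequalities persist near $\gamma$. Now use compactness and (3.4). ∎

## 4. The dimension operator

Measures are finite positive Radon measures. For $\mu\ll\mu'$, embed $L^2(\mu)$ in $L^2(\mu')$ by $f\mapsto f\,(d\mu/d\mu')^{1/2}$. The inductive limit is $\mathcal H(X)$, and $f\in L^2(\mu)$ is written $f\sqrt\mu$. It is complete, since any countable family of measures is dominated by a single one. The atomic measures give the subspace $\ell^2(X)$.

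Bounded Borel functions act on $\mathcal H(X)$ by multiplication. For compact $K\subset X$ we have $\mathcal H(K)=1_K\mathcal H(X)$. A continuous injection $\theta:K\to Y$ induces an isometry $\theta_*:\mathcal H(K)\to\mathcal H(Y)$.

Given $\mu$ on $X$ and $\nu$ on $Y$, there are measures $\mu^s,\nu^t$ on $\Gamma$ such that, for bounded Borel $F$ on $\Gamma$,
$$\int F\,d\mu^s=\int\sum_{s(\gamma)=x}F(\gamma)\,d\mu(x),\qquad \int F\,d\nu^t=\int\sum_{t(\gamma)=y}F(\gamma)\,d\nu(y).\tag{4.1}$$
To construct $\mu^s$, let $m$ represent the functional $\mu\circ\varphi$ on $C(\Gamma)$, and put $a(\gamma)=\varphi_\gamma(1)$. For continuous $F$, (3.3) gives
$$\int F\,dm=\int\sum_{s(\gamma)=x}a(\gamma)F(\gamma)\,d\mu(x),$$
and the inner sum is continuous in $x$. Radon integrals commute with suprema of increasing nets of continuous functions, so the formula extends to indicators of open sets. By the monotone class theorem it holds for all bounded Borel $F$, with Borel inner sum. The function $a$ is Borel and bounded away from zero on $\Gamma$, so $\mu^s=a^{-1}m$ has the required property. The construction of $\nu^t$ is symmetric.

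By (4.1), $(f\mu)^s=(f\circ s)\mu^s$ for every density $f$. Hence
$$V_s(f\sqrt\mu)=(f\circ s)\sqrt{\mu^s}$$
defines a linear map $\mathcal H(X)\to\mathcal H(\Gamma)$, which is bounded by A(1). Define $V_t$ in the same way, and set
$$D_\rho=V_t^*\,\Delta_\rho\,V_s,$$
where $\Delta_\rho$ acts by multiplication. Thus
$$\langle D\sqrt\mu,\sqrt\nu\rangle=\int_\Gamma\Delta\,\sqrt{d\mu^s\,d\nu^t}.\tag{4.2}$$

We have $|\langle D\xi,\eta\rangle|\le\langle D|\xi|,|\eta|\rangle$, where $|f\sqrt\mu|=|f|\sqrt\mu$. So $\|D\|$ is the supremum of (4.2) over probability measures. The Cauchy–Schwarz inequality then gives
$$\|D\|^2\le\Big(\sup_x\sum_y\Delta(y,x)\Big)\Big(\sup_y\sum_x\Delta(y,x)\Big).\tag{4.3}$$

Say that a compact set $K\subset X$ *splits* $\rho$ if there is a finite, possibly empty, family of continuous injections $\theta_i:K\to Y$ and bounded Borel functions $c_i:K\to(0,\infty)$ with
$$\Delta(y,x)=\sum_{i:\ \theta_i(x)=y}c_i(x)\qquad(x\in K,\ y\in Y).$$
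The graphs of the $\theta_i$ may overlap. Compact subsets of splitting sets are splitting.

**Lemma 4.1.**

(a) For any such family, $D\xi=\sum_i\theta_{i*}(c_i\xi)$ for all $\xi\in\mathcal H(K)$.

(b) Every compact set of positive $\mu$-measure contains a splitting set of positive $\mu$-measure.

*Proof.* (a) Let $G_i\subset\Gamma$ be the graph of $\theta_i$. Then $\Delta V_s\xi=\sum_i1_{G_i}V_s(c_i\xi)$. The maps $s$ and $t$ are homeomorphisms from $G_i$ onto $K$ and $\theta_i(K)$. By (4.1) they carry $\mu^s|_{G_i}$ to $\mu|_K$ and $\nu^t|_{G_i}$ to $\nu|_{\theta_i(K)}$, for all $\mu,\nu$. Therefore $\langle1_{G_i}V_s(c_i\xi),V_t\eta\rangle=\langle\theta_{i*}(c_i\xi),\eta\rangle$ for every $\eta$.

(b) Since $s$ is open, $x\mapsto\#s^{-1}(x)$ is lower semicontinuous. Its finitely many level sets $X_n$ are therefore Borel.

Let $x\in X_n$, and choose disjoint open neighbourhoods $U_1,\dots,U_n$ of its preimages. Each point of $X_n\cap\bigcap_is(U_i)$ has exactly one preimage in each $U_i$. That preimage varies continuously because $s$ is open. So $s$ is a covering map over each $X_n$. Similarly, $t$ is a covering map over each of the analogous Borel sets $Y_m$.

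Now shrink the given compact set finitely many times, keeping its measure positive. Inner regularity lets us pass into one member of a finite Borel partition, and compactness lets us pass into one member of an open cover. First arrange that $K$ lies in one $X_n$ and that $s^{-1}(K)$ is the disjoint union of the graphs of continuous maps $\theta_1,\dots,\theta_n$. Next arrange that each $\theta_i(K)$ lies in a single $Y_m$. Each $\theta_i$ is then locally injective, and a last shrinking makes them all injective. Take $c_i(x)=\Delta(\theta_i(x),x)$. ∎

**Proof of B(1).** By Theorem A and the properties of $d$ in $\mathcal F$, the kernels are additive and satisfy
$$\Delta_{\bar\rho}(x,y)=\Delta_\rho(y,x),\qquad \Delta_{\sigma\rho}(z,x)=\sum_y\Delta_\sigma(z,y)\Delta_\rho(y,x).$$
The first identity gives $D_{\bar\rho}=D_\rho^*$. The kernel of a unit is the indicator of the diagonal, so $D_\iota=1$. Lemma 4.1(a) with $K=\{x\}$ shows that $D$ acts on $\ell^2(X)$ by the matrix $\Delta$.

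Call $K$ *good* if it splits $\rho$ with data $(\theta_i,c_i)$, and each $\theta_i(K)$ splits $\sigma$ with data $(\theta'_{ij},c'_{ij})$. Apply Lemma 4.1(b) to $\mu$, and then successively to its push-forwards under the $\theta_i$. This shows that every nonzero measure gives positive mass to some good set. Hence the spaces $\mathcal H(K)$, with $K$ good, span a dense subspace of $\mathcal H(X)$.

A good $K$ splits $\sigma\rho$ with data $\big(\theta'_{ij}\theta_i,\ (c'_{ij}\circ\theta_i)c_i\big)$. Lemma 4.1(a) gives $D_{\sigma\rho}=D_\sigma D_\rho$ on $\mathcal H(K)$, hence everywhere. For additivity, use sets splitting both $\rho$ and $\rho'$, and concatenate the two families. ∎

## 5. The minimal index: proof of B(2)–(5)

**Lemma 5.1.** For all measures $\mu$ on $X$ and $\nu$ on $Y$,
$$\inf_{h\in\mathcal P}\Big(\mu(\varphi(h))+\nu(\psi(h^{-1}))\Big)=2\langle D\sqrt\mu,\sqrt\nu\rangle.$$

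*Proof.* Put $\lambda=\mu^s+\nu^t$, $u=d\mu^s/d\lambda$ and $v=d\nu^t/d\lambda$. By (3.3), (4.1) and (2.3),
$$\mu(\varphi(h))+\nu(\psi(h^{-1}))=\int\big(u\varphi_\gamma(h)+v\psi_\gamma(h^{-1})\big)\,d\lambda\ \ge\ 2\int\Delta\sqrt{uv}\,d\lambda.\tag{5.1}$$
By (4.2), this is one of the two required inequalities.

For the other, let $I$ be the infimum. Take $w,\kappa\in C(\Gamma)$ with $w>0$ and $\kappa>\Delta$. Lemma 3.3 with $a=\kappa w$ and $b=\kappa/w$ gives $I\le\int\kappa\,(uw+v/w)\,d\lambda$. Since $\Delta$ is upper semicontinuous, it is the pointwise infimum of the downward directed family of such $\kappa$. Hence
$$I\le\int\Delta\,(uw+v/w)\,d\lambda.$$
By Lusin's theorem this extends to Borel functions $w$ that are bounded and bounded away from zero. Take $w=\sqrt{(v+\varepsilon)/(u+\varepsilon)}$. Then $I\le2\int\Delta\sqrt{(u+\varepsilon)(v+\varepsilon)}\,d\lambda$, and we let $\varepsilon\to0$. ∎

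**B(2).** Write $d=d(\rho)$, which is at least $1$ by (2.1). Any $h\in\mathcal P$ can be rescaled so that $\|\varphi(h)\|=\|\psi(h^{-1})\|$. So Lemma 5.1 and (2.2) give $\langle D\sqrt\mu,\sqrt\nu\rangle\le d$ for all probability measures. Thus $\|D\|\le d$.

In $C(X,\mathbb R)\oplus C(Y,\mathbb R)$ consider
$$W=\{(f,g):\ f\ge\varphi(h)\text{ and }g\ge\psi(h^{-1})\text{ for some }h\in\mathcal P\}.\tag{5.2}$$
This set is convex by operator convexity of inversion. By (2.2) it is disjoint from the open convex set $O=\{(f,g):\max f<d,\ \max g<d\}$.

The Hahn–Banach theorem gives a nonzero pair $(\mu,\nu)$ of signed measures whose supremum on $O$ is at most its infimum on $W$. Finiteness of the supremum forces $\mu,\nu\ge0$, and the supremum is then $d(\|\mu\|+\|\nu\|)$. By Lemma 5.1,
$$d(\|\mu\|+\|\nu\|)\le2\langle D\sqrt\mu,\sqrt\nu\rangle\le2\|D\|\sqrt{\|\mu\|\|\nu\|}\le d(\|\mu\|+\|\nu\|).$$
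So $\|D\|=d$ and $\|\mu\|=\|\nu\|$. Normalize both masses to $1$. Equality in the Cauchy–Schwarz inequality gives $D\sqrt\mu=d\sqrt\nu$ and $D^*\sqrt\nu=d\sqrt\mu$. Finally, $d(\bar\rho\rho)=\|D^*D\|=d^2$.

**B(3).** Suppose $\|R\|^2=\|\bar R\|^2=d$, and let $(\mu,\nu)$ be a Perron–Frobenius pair. For $h=1$, the left side of (5.1) is at most $2d$ and the right side equals $2d$. So $\mu(\varphi(1))=d$, and the integrands in (5.1) agree almost everywhere.

Since $u+v=1$ and $\varphi_\gamma(1),\psi_\gamma(1)>0$, this forces $uv>0$ almost everywhere. The equality case of (2.3) gives $k_\gamma=\sqrt{v/u}\,1$. Hence $u\varphi_\gamma=v\psi_\gamma=\sqrt{uv}\operatorname{Tr}$ almost everywhere, and
$$\mu(\varphi(T))=\nu(\psi(T))=\int_\Gamma\operatorname{Tr}(T_\gamma)\,\sqrt{d\mu^s\,d\nu^t}.\tag{5.3}$$
This functional is a trace.

Conversely, suppose $\mu\circ\varphi=\nu\circ\psi$ and $\mu(\varphi(1))=\|R\|^2$. Since $h+h^{-1}\ge2$, Lemma 5.1 gives
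$$\langle D\sqrt\mu,\sqrt\nu\rangle=\|R\|^2\ge d=\|D\|.$$
Equality must hold, so the solution is minimal and $(\mu,\nu)$ is a Perron–Frobenius pair.

**B(4).** Let $d_0=\|\Delta\|_{\ell^2\to\ell^2}$, so that $d_0\le d$. The kernel of $(\bar\rho\rho)^n$ is the symmetric matrix $(\Delta^{\mathsf T}\Delta)^n$. Each column has at most $b(2n)$ nonzero entries, and each entry is at most $d_0^{2n}$. By B(1), B(2) and (4.3),
$$d^{2n}=\|(D^*D)^n\|\le b(2n)\,d_0^{2n}.$$
Take $2n$-th roots and let $n\to\infty$.

**B(5).** Suppose $d<2$. The nonzero entries of $\Delta$ lie in the finite set $J\cap[1,d]$. As they are at least $1$, a simple path with $n$ vertices in the graph forces $2\cos(\pi/(n+1))\le d_0\le d$. So the lengths of simple paths are bounded. The degrees are bounded by A(1). Hence the connected components are finite, of bounded size.

It follows that $\Delta$ is a direct sum of finite blocks, of which only finitely many are distinct. By B(4), $d$ is the norm of one of them. A nonzero finite matrix with entries in $\{2\cos(\pi/n):n\ge2\}$ and norm less than $2$ has norm $2\cos(\pi/m)$ for some $m\ge3$. This is a consequence of the classification of finite Coxeter graphs; see [GHJ, Theorem 1.1.3 and Proposition 3.7.12(c)], used in the same way in [GL]. Theorem B is proved. ∎

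## 6. Standard solutions: proof of Theorem C

For $\gamma\in\Gamma$ put $G_\gamma(h)=\frac12\big(\varphi_\gamma(h)+\psi_\gamma(h^{-1})\big)$. Here $h$ may lie in $\mathcal P$ or be a positive invertible element of $\operatorname{End}(\rho_\gamma)$. The next result does not require $\rho$ to be balanced.

**Proposition 6.1.** If $\kappa\in C(\Gamma)$ and $\kappa\ge\Delta$, then there is $h\in\mathcal P$ with $G_\gamma(h)\le\kappa(\gamma)$ for all $\gamma\in\Gamma$.

*Proof.* **Uniform convexity.** Let $M=\max\kappa+1$. By (2.1) there is a constant $C$, independent of $\gamma$, such that $C^{-1}\le h\le C$ on the convex set $\{G_\gamma\le M\}\subset\operatorname{End}(\rho_\gamma)$. On this set, the second derivative of $G_\gamma$ in a self-adjoint direction $v$ is
$$\psi_\gamma(h^{-1}vh^{-1}vh^{-1})\ \ge\ \|R\|^{-2}\|h^{-1/2}vh^{-1}\|^2\ \ge\ 2c\|v\|^2,$$
where $2c=\|R\|^{-2}C^{-3}$. So for $h,m$ in this set and $0\le\tau\le1$,
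$$G_\gamma\big((1-\tau)h+\tau m\big)\le(1-\tau)G_\gamma(h)+\tau G_\gamma(m)-c\,\tau(1-\tau)\|h-m\|^2.\tag{6.1}$$

**Improvement step.** Let $0<\varepsilon\le1$ be so small that $r=2\sqrt{\varepsilon/c}$ is less than $C^{-1}$. Suppose $h\in\mathcal P$ satisfies $G_\gamma(h)<\kappa(\gamma)+\varepsilon$ for all $\gamma$. By A(2), $h\ge C^{-1}$. We construct $h_1\in\mathcal P$ with $\|h_1-h\|\le r$ and $G_\gamma(h_1)<\kappa(\gamma)+\varepsilon/4$ for all $\gamma$.

Fix $\gamma$. Let $m$ be the minimizer of $G_\gamma$, so $G_\gamma(m)=\Delta(\gamma)\le\kappa(\gamma)$. Put $\delta=\|h_\gamma-m\|$.

* If $\delta\le r$, set $h'=m$.
* If $\delta>r$, set $h'=(1-\tau)h_\gamma+\tau m$ with $\tau=r/(2\delta)<\frac12$. Then $c\,\tau(1-\tau)\delta^2\ge cr^2/4=\varepsilon$, and (6.1) applies.

In both cases $\|h'-h_\gamma\|\le r$ and $G_\gamma(h')\le\kappa(\gamma)$.

Lift $h'-h_\gamma$ to a self-adjoint $v\in\operatorname{End}(\rho)$ with $\|v\|\le r$. Then $h+v\in\mathcal P$. By Lemma 3.2, $G_{\gamma'}(h+v)<\kappa(\gamma')+\varepsilon/4$ for $\gamma'$ near $\gamma$. Gluing finitely many such elements by (3.4) gives $h_1$.

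**Iteration.** Lemma 3.3 with $a=b=\kappa+\varepsilon$ provides an initial $h$. Repeating the step divides $\varepsilon$ by $4$ and $r$ by $2$ each time. The resulting sequence is Cauchy and bounded below by $C^{-1}$. Its limit has the required property. ∎

Now let $\rho$ be balanced. By Theorem A, $s$ and $t$ identify $\Gamma$ with clopen subsets of $X$ and of $Y$. For $\gamma=(y,x)\in\Gamma$, (3.3) reads
$$\varphi(T)(x)=\varphi_\gamma(T),\qquad \psi(T)(y)=\psi_\gamma(T),\tag{6.2}$$
and $\varphi(T),\psi(T)$ vanish outside those clopen sets. Hence a solution is standard exactly when $\varphi_\gamma=\psi_\gamma$ for all $\gamma$, that is, when every fibre solution is standard.

**C(1).** Put $\Sigma_\rho(x)=\sum_y\Delta_\rho(y,x)$. A standard solution for a balanced 1-arrow satisfies $R^*R=\Sigma_\rho$ by (6.2). Both sides are additive under direct sums, so every standard solution satisfies this identity. Thus continuity of $\Sigma_\rho$ is necessary.

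Conversely, let $\rho=\bigoplus_i\rho_i$ with each $\rho_i$ balanced, and suppose $\Sigma_\rho$ is continuous. Each $\Sigma_{\rho_i}$ is upper semicontinuous by Lemma 3.2. It is also lower semicontinuous, since it equals $\Sigma_\rho-\sum_{j\ne i}\Sigma_{\rho_j}$. So $\Delta_{\rho_i}$ is continuous on $\Gamma_{\rho_i}$.

Apply Proposition 6.1 to $\rho_i$ with $\kappa=\Delta_{\rho_i}$. By the equality case of (2.3), $h_\gamma=k_\gamma^{-1}$ for every $\gamma$. The solution modified by $a=h^{1/2}$ then has $\varphi_\gamma=\psi_\gamma=\operatorname{Tr}$, so it is standard. Take the direct sum over $i$.

**C(2).** For $\gamma=(y,x)\in\Gamma$, let $N_n(\gamma)=\dim\operatorname{End}((\overline{\rho_\gamma}\rho_\gamma)^n)$. By A(2)–(4), this is the dimension of Zito's fibre of $\operatorname{End}((\bar\rho\rho)^n)$ at $x$. It is therefore the largest rank at $x$ of a Gram matrix for the $C(X)$-valued inner product on that algebra. So $N_n$ is lower semicontinuous.

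Since $N_n\le\Delta^{4n}$, we obtain
$$\liminf_{\gamma'\to\gamma,\ \gamma'\in\Gamma}\Delta(\gamma')\ge N_n(\gamma)^{1/4n}\qquad\text{for all }n.$$
Amenability of $\rho_\gamma$ now shows that $\Delta|_\Gamma$ is lower semicontinuous at $\gamma$. By Lemma 3.2 it is continuous, and C(1) applies.

**C(3).** Apply Proposition 6.1 with the constant $\kappa=\max\Delta$. Then $\varphi_\gamma(h)\psi_\gamma(h^{-1})\le\kappa^2$ on $\Gamma$. Both factors are continuous and strictly positive by (6.2). Multiply $h$ by the central function $\big(\psi_\gamma(h^{-1})/\varphi_\gamma(h)\big)^{1/2}$. The new $h$ satisfies $\|\varphi(h)\|\le\kappa$ and $\|\psi(h^{-1})\|\le\kappa$. Since $d(\rho)=\|D\|\ge\kappa$, it gives a minimal solution, and $d(\rho)=\kappa$. ∎

## 7. The W\*-case: proof of Theorem D

Here $\varphi$ and $\psi$ are normal.

**Balanced decomposition.** Let $Z$ be the centre of $\operatorname{End}(\rho)$. For a projection $p\in Z$, (3.2) shows that $\varphi(p)$ takes values in $\{0\}\cup[\|\bar R\|^{-2},\infty)$. Let $z(p)\in Z_A$ be the indicator of $\{\varphi(p)>0\}$, and call it the support of $p$. Then $p=p\otimes z(p)$, and $z(p\otimes z)=z(p)z$ for projections $z\in Z_A$. Moreover:

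$(*)$ At most $\|R\|^2\|\bar R\|^2$ orthogonal projections of $Z$ can have supports majorizing a common nonzero projection.

Call $p$ *thin* if $Zp=p\otimes Z_A$. Equivalently, every subprojection $r\in Z$ of $p$ equals $p\otimes z(r)$. Thinness passes to subprojections.

We claim that every nonzero projection $q\in Z$ majorizes a nonzero thin one. Suppose not. Then every nonzero $p\le q$ has a subprojection $r$ with $z=z(r)z(p-r)\ne0$. The projections $r\otimes z$ and $(p-r)\otimes z$ are orthogonal, and both have support $z$. Given $n$ orthogonal subprojections of $q$ with the same nonzero support, split one of them in this way and cut the others by $z$. This produces $n+1$ such projections, and eventually contradicts $(*)$.

Take a maximal family of nonzero thin subprojections of $q$ with orthogonal supports. Their sum $p$ is thin by normality, and $z(p)=z(q)$ by maximality. Apply this to $q=1$ to get $p_1$, then to $q=1-p_1$ to get $p_2$, and so on. The supports decrease, so by $(*)$ the process stops. Thus $1$ is a finite sum of thin projections.

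Do the same with $Z_B$, and take a common refinement. Its members satisfy $p\otimes Z_A=Zp=Z_B\otimes p$, so they define balanced subobjects.

**The set $W$ of (5.2) is $\sigma$-weakly closed.** Fix $M>0$. Consider the triples $(h,f,g)$ with
$$h\in\mathcal P,\qquad \varphi(h)\le f\le M,\qquad \psi(h^{-1})\le g\le M.$$
They form a convex set, on which $C^{-1}\le h\le C$ for some $C$ by (2.1). Inversion is $\sigma$-strongly continuous on that order interval, so the set is $\sigma$-strongly closed. Being convex and bounded, it is $\sigma$-weakly compact. Hence $W$ meets every closed ball about $0$ in a $\sigma$-weakly compact set. The Krein–Šmulian theorem proves the claim.

**Minimal solutions.** Write $d=d(\rho)$. We have $(d+\varepsilon,d+\varepsilon)\in W$ for all $\varepsilon>0$. So $(d,d)\in W$, which gives a minimal solution.

**Standard solutions.** We may assume that $\rho$ is balanced. Identify $C(\Gamma)$ with direct summands of $Z_A$ and of $Z_B$. These identifications are isomorphisms of von Neumann algebras, hence normal.

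The continuous functions $\kappa>\Delta$ on $\Gamma$ form a downward directed family, and $(\kappa,\kappa)\in W$ by Lemma 3.3 and (6.2). Let $\kappa_0$ be their infimum in the von Neumann algebra $C(\Gamma)$. Then $\kappa_0\le\Delta$ pointwise, by Lemma 3.2. Also $(\kappa_0,\kappa_0)\in W$, since $W$ is closed. By (2.3) and (6.2), this forces $\kappa_0\ge\Delta$. So $\Delta|_\Gamma=\kappa_0$ is continuous, and C(1) applies.

**The normal part of $D$.** The space $L^2(Z_A)\subset\mathcal H(X)$ consists of the vectors $f\sqrt\mu$ with $\mu$ normal. By the balanced decomposition, B(1) and Lemma 4.1(a), $D$ is a finite sum of weighted push-forwards along homeomorphisms between clopen sets. Such homeomorphisms preserve normal measures. So $D$ maps $L^2(Z_A)$ into $L^2(Z_B)$.

For $0<\varepsilon<d$, the point $(d-\varepsilon,d-\varepsilon)$ is not in $W$. Separate it strictly from $W$ by a pair $(\mu,\nu)$ of normal functionals. These are positive, because $W$ is stable under adding positive elements. Lemma 5.1 gives
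$$2\langle D\sqrt\mu,\sqrt\nu\rangle>(d-\varepsilon)(\|\mu\|+\|\nu\|)\ge2(d-\varepsilon)\|\sqrt\mu\|\,\|\sqrt\nu\|.$$
Hence the restriction of $D$ has norm $d$. ∎

## 8. Inclusions and counterexamples

Below, categories of correspondences and of representations are replaced by equivalent small strict ones.

Let $\mathcal N\subset\mathcal M$ be a unital inclusion of C\*-algebras with a conditional expectation $E$ of finite Watatani index [W]. Thus $E$ has a finite quasi-basis $(u_i)$, and $\operatorname{Ind}E=\sum u_iu_i^*$. The correspondence $\rho={}_{\mathcal N}\mathcal M_{\mathcal M}$ has a conjugate [KPW], and $\operatorname{End}(\rho)=\mathcal N'\cap\mathcal M$. The solution $R(1)=\sum u_i\otimes u_i^*$, $\bar R(1)=1$ has
$$\varphi(T)=\sum_iu_iTu_i^*,\qquad \psi(T)=E(T).$$

**Corollary 8.1.** With no assumption on the centres,
$$\inf_E\|\operatorname{Ind}E\|=\|D_\rho\|^2\in\{4\cos^2(\pi/n):n\ge3\}\cup[4,\infty),$$
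where $E$ runs over the expectations of finite Watatani index.

*Proof.* Each $E$ gives a solution with $\|R\|^2\|\bar R\|^2=\|\operatorname{Ind}E\|$. Conversely, fix $E$ and $h\in\mathcal P$, and put $h_1=hE(h)^{-1}$. The expectation $E(h_1^{1/2}\cdot h_1^{1/2})$ has quasi-basis $(u_ih_1^{-1/2})$. Its index is $\varphi(h_1^{-1})\le\|\psi(h)\|\,\varphi(h^{-1})$. By (2.2) the infimum equals $d(\rho)^2$, and Theorem B applies. ∎

**Example 8.2 (no balanced decomposition).** Let $\mathcal M=C([-1,1],M_2)$ and $w=\operatorname{diag}(1,-1)$. Let $\mathcal N$ be the fixed-point algebra of the involutive automorphism $f(x)\mapsto wf(-x)w$. The averaging expectation has quasi-basis $\{1,u\}$, where $u=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

For $x\ne0$, the values of elements of $\mathcal N$ at $x$ exhaust $M_2$. Hence $\operatorname{End}(\rho)=\mathcal N'\cap\mathcal M=Z(\mathcal M)=C[-1,1]$, whereas $Z(\mathcal N)$ consists of the even functions. So $\rho$ is not balanced and has no nontrivial direct summands. Zito's assumption therefore fails.

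Here $\Gamma=\{(|x|,x):x\in[-1,1]\}$ is branched at $0$. Thus the projections in A(1) need not be local homeomorphisms.

**Example 8.3 (no standard solution).** Fix $0<q<1$. Take as objects the finite-dimensional unitary representations of $SU_q(2)$, and put
$$\operatorname{Hom}(U,V)=\{T\in C([0,1],B(H_U,H_V)):\ T(0)\text{ is an intertwiner}\},$$
with pointwise operations. Constant solutions provide conjugates. After completion under subobjects, this is a tensor C\*-category of the kind considered here. It has $\operatorname{End}(\iota)=C[0,1]$, and every object is balanced.

The usual solution for the fundamental representation has
$$\varphi(T)(x)=\operatorname{tr}(QT(x)),\qquad \psi(T)(x)=\operatorname{tr}(Q^{-1}T(x)),\qquad Q=\operatorname{diag}(q,q^{-1}).$$
The fibre of its endomorphism algebra is $M_2$ for $x>0$, and $\mathbb C$ at $0$. By (2.3),
$$\Delta(x,x)=2\quad(x>0),\qquad \Delta(0,0)=q+q^{-1}>2.$$
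By C(1) there is no standard solution, although Zito's assumption holds.

For the last two examples, let $\alpha_\theta$ be the invertible $C(X)$-correspondence defined by a homeomorphism $\theta$ of $X$. Its kernel is the indicator of $\{(\theta x,x):x\in X\}$, and $D_{\alpha_\theta}=\theta_*$.

**Example 8.4 (the matrix norm is too small).** Let $X=SO(3)$. Let $g_1,\dots,g_n$, with $n\ge3$, freely generate a free subgroup, acting by left translation. Put $\rho=\bigoplus_i\alpha_{g_i}$.

The operator $D_\rho$ is a sum of $n$ unitaries fixing the square root of Haar measure, so $d(\rho)=n$. Every component of the bipartite graph is an $n$-regular tree. Hence $\|\Delta_\rho\|_{\ell^2\to\ell^2}=2\sqrt{n-1}<n$ by [Ke]. So the formula of [GL] is false if read literally for the infinite matrix $\Delta_\rho$.

**Example 8.5 (no minimal solution).** Let $X=\mathbb Z\cup\{\infty\}$ be the one-point compactification of $\mathbb Z$, and let $\theta(n)=n+1$. Let $\iota_0\subset\iota$ be the subobject supported at $0$. Put $\rho=\iota\oplus\alpha_\theta\oplus\iota_0$.

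Write $x_n$ and $y_n$ for the two copies of $n$ in the bipartite graph. The graph consists of an isolated edge of weight $2$ at $\infty$ and the path
$$\dots,\ y_{-1},\ x_{-1},\ y_0,\ x_0,\ y_1,\ x_1,\ \dots$$
On the path, the edge $y_0x_0$ has weight $2$ and all other edges have weight $1$.

The function $\xi(v)=2^{-\operatorname{dist}(v,\{x_0,y_0\})}$ is a positive square-summable eigenvector of the path, with eigenvalue $5/2$. By the Schur test and B(4), $d(\rho)=5/2$. After a common normalization, $\mu(n)=\xi(x_n)^2$ and $\nu(n)=\xi(y_n)^2$ form a Perron–Frobenius pair.

Suppose a minimal solution exists, and scale it so that $\|R\|=\|\bar R\|$. Let $P\in\operatorname{End}(\rho)$ be the projection onto the summand $\iota$. Applying (5.3) to $T=P\otimes1_{\{n\}}$ gives $\mu(n)\varphi(P)(n)=\sqrt{\mu(n)\nu(n)}$. Therefore
$$\varphi(P)(n)=\frac{\xi(y_n)}{\xi(x_n)}=\begin{cases}2,&n>0,\\[2pt] 1/2,&n<0.\end{cases}$$
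This contradicts continuity of $\varphi(P)$ at $\infty$. So the infimum defining $d(\rho)$ is not attained, although $\rho$ has a standard solution by C(1).
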